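# Sampling first-passage times of fractional Brownian motion exactly, at finite mean cost

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct an algorithm whose output has exactly the law of the first-passage time of fractional Brownian motion in continuous time. It works for every Hurst exponent $0<H<1$, allows for linear and fractional drift, and needs no time horizon. The adaptive bisection method of Walter and Wiese resolves the path to $N_{\rm eff}$ points, misses the first passage with a small probability, and has an empirical complexity $\mathcal O((\ln N_{\rm eff})^3)$ for $H\gtrsim 1/3$. Here both the discretization error and the failure probability are zero, and we prove that the mean number of operations on real numbers is $\mathcal O(1)$. All higher moments of the cost are finite as well. Two steps are added to the bisection. A randomized audit decides without error whether the unexplored part of the path is as regular as was assumed. A measure-preserving move then replaces the first-passage time, of which only finitely many digits are known, by an explicit number with the same law. The algorithm also yields exact samples of the maximum of fractional Brownian motion on an interval.

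## I. Introduction

First-passage times govern reaction rates, the firing of neurons and the ruin of investors. For Markov processes such as one-dimensional diffusions they can be sampled exactly [1]. The standard model with memory is fractional Brownian motion (fBm), the Gaussian process with stationary increments and $\langle X_t^2\rangle=2t^{2H}$. For $H\ne\frac12$ its first-passage law is unknown. The tail exponent was found by Molchan [2], and the sharp form of the tail only recently [3]. Perturbative predictions [4] therefore have to be tested by simulation.

The Davies-Harte algorithm [5] generates $N$ equidistant points in $\mathcal O(N\ln N)$ operations, and leaves fluctuations of size $N^{-H}$ unresolved. Walter and Wiese [6] reduced this cost drastically by bisecting only those intervals which lie close to the threshold. Their algorithm, ABSec, makes two errors. The *horizontal* error is due to the finest grid, of $N_{\rm eff}$ points. The *vertical* error is the chance that a discarded interval hides a crossing. The vertical error rate and the complexity were estimated numerically.

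Rigorous results cover parts of the problem. For Brownian motion, Grill, Valko and Munos [7] find the maximum to accuracy $\varepsilon$, with failure probability $\varepsilon$, from $\mathcal O(\ln^2(1/\varepsilon))$ points. Their proof uses the Markov property. For fBm, Chen, Dong and Ni [8] enclose the whole path with certainty in a tube of width $\varepsilon$, at a cost of order $\varepsilon^{-1/(H-\delta)}$ for any $\delta>0$. For diffusions, such enclosures have been turned into exact samplers of the position [9,10], but with infinite mean running time (see [11] for a recent, different approach). We know of no exact sampler for the first-passage time of fBm with $H\neq\frac12$.

| Method | Resolution | Failure probability | Cost |
|---|---|---|---|
| Davies-Harte [5] | $N$ points | 0 | $N\ln N$ |
| ABSec [6] | $N_{\rm eff}$ points | small | $(\ln N_{\rm eff})^3$, empirical, $H\gtrsim\frac13$ |
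| Path enclosure [8] | $\varepsilon$ in space | 0 | $\varepsilon^{-1/(H-\delta)}$ |
| This work | continuum | 0 | $\mathcal O(1)$ on average, proven, all $H$ |

Our construction builds on several known ideas. The bisection is that of Refs. [6,7]. The audit combines the search for "record breakers" [8] with the method of Karp, Luby and Madras for sampling a union of events [12]. The final move is a step of Neal's slice sampler with shrinkage [13]. Its tests are decided from converging bounds, as in Refs. [9,10,14]. Three ingredients are new:

- a transformation of fBm which moves the first-passage time by a prescribed factor, with an explicit weight;
- an audit that does not need the full grid;
- a bound on the number of bisections, valid for all $H$.

Section II defines the algorithm. Section III states the results and proves exactness and the bound on the cost. Section IV concludes. Technical estimates are derived in the appendices.

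## II. Algorithm

### A. Fractional Brownian motion and first-passage times

Let $X$ be the continuous centred Gaussian process with
$$
C(s,t)=\langle X_sX_t\rangle=|s|^{2H}+|t|^{2H}-|t-s|^{2H}. \tag{1}
$$
We fix $H\in(0,1)$, a threshold $m>0$, and a drift
$$
f(t)=\sum_{i=1}^d\mu_it^{\alpha_i},\qquad H<\alpha_1<\dots<\alpha_d,\quad \mu_i\neq0 . \tag{2}
$$
This includes $f=0$ (for $d=0$) and the drift $\mu t+\nu t^{2H}$ of Ref. [4]. We set $\alpha_0=0$.

Let $\lambda$ be uniform on $[1,2]$ and independent of $X$. By self-similarity $\lambda^HX_{t/\lambda}$ is again an fBm. The law we want to sample is thus that of
$$
\tau=\inf\{t>0:\ \lambda^HX_{t/\lambda}+f(t)\ge m\}\in(0,\infty]. \tag{3}
$$
Equivalently $\tau=\lambda\sigma$, where $\sigma$ is the first time at which $X$ reaches the barrier
$$
b_\lambda(s)=\lambda^{-H}[m-f(\lambda s)]=:\sum_{i=0}^d\beta_i(\lambda)s^{\alpha_i}. \tag{4}
$$
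The redundant variable $\lambda$ will allow us to move $\tau$ at fixed $\sigma$. For a barrier $B$ we write
$$
S(B,u)=\max_{0\le s\le u}\,[X_s-B(s)] .
$$
Then $\tau\le t$ if and only if $S(b_\lambda,t/\lambda)\ge0$.

### B. Notation

*Cost.* As in the complexity estimates of Refs. [5,6], we count operations on real numbers. These are arithmetic, comparisons, $\exp$, $\ln$, the inverse $\Phi^{-1}$ of the normal distribution function, and drawing a uniform number. Constants may depend on $H$, $m$ and $f$. By ${\rm poly}(x)$ we mean a deterministic bound of the form ${\rm const}\cdot x^{\rm const}$, which may change from line to line.

*Bridges.* For integers $\rho,\ell\ge0$, divide $[0,2^\rho]$ into $2^\ell$ intervals of length $\delta=2^{\rho-\ell}$. We call them bridges of level $\ell$ and *rank* $q=\rho+\ell$. There are $N_q=2^{q+1}-1$ bridges of rank $q$. For a bridge $J=[s,s+\delta]$, the variable
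$$
\Delta_J=\frac{X_{s+\delta}-X_s}{\sqrt2\,\delta^H}
$$
is standard normal. For $K\ge2$, the *hypothesis* $\mathcal H_K$ is the event
$$
|\Delta_J|\le2(K+q)\quad\text{for all } q \text{ and all bridges $J$ of rank } q. \tag{5}
$$
A bridge for which this inequality fails is *violated*.

*Modes.* Let $\chi$ equal 1 on $[\frac12,2]$, vanish outside $[\frac14,4]$, and interpolate linearly in between. For $r\in\mathbb Z$ and $0\le i\le d$ define
$$
\chi_r(s)=\chi(2^{-r}s),\qquad e_{r,i}(s)=\kappa_{r,i}\,\chi_r(s)\,s^{\alpha_i}, \tag{6}
$$
with the constants $\kappa_{r,i}>0$ of Eq. (A4). Appendix A shows that there are independent standard normal amplitudes $\eta_{r,i}$, jointly Gaussian with $X$, such that
$$
\langle\eta_{r,i}X_s\rangle=e_{r,i}(s). \tag{7}
$$
We collect the index $i$ into vectors $\eta_r$ and $e_r$, and set $a_{r,i}(\lambda)=\beta_i(\lambda)/\kappa_{r,i}$. Then
$$
\chi_r\,b_\lambda=a_r(\lambda)\cdot e_r. \tag{8}
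$$

*Record.* Values of $X$ and $\eta$ are drawn on request, conditionally on all earlier values, and stored. This *record* is a vector $y$ of length $M$, with correlation matrix $\Sigma$ given by Eqs. (1) and (7). The value $X_0=0$ is not stored. A new entry costs $\mathcal O(M^2)$ operations, using the update of $\Sigma^{-1}$ described in Ref. [6]. A bar denotes the mean conditional on the record, and $R^2=y^T\Sigma^{-1}y$.

### C. Definition of the algorithm

The algorithm runs in passes. Each pass assumes $\mathcal H_K$ and computes a candidate. The assumption is then audited. The record and the auxiliary random numbers are kept from one pass to the next.

```
ALGORITHM 1: Exact first-passage time
draw independently λ uniform on [1,2], E exponential of mean 1,
    and (when first needed) U_0, U_1, ... uniform on [0,1]
for j = 1, 2, ...
    K ← j² + 1
    pass (after 2^j steps, abandon it and go to the next j):
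        locate τ in an octave (2^r, 2^(r+1)]            II C 1, 2
        if there is none, candidate ← ∞
        else candidate ← first accepted proposal        II C 3
    if the conditional mean passes its check            II C 4
        if the audit finds no violation                 II C 5
            output the candidate and stop
```

A *step* is one operation, or one request for a value of $X$ or $\eta$. Every decision within a pass concerns the sign of a real number. This number is enclosed in an interval at precision $p=1,2,\dots$, until the interval excludes zero.

#### 1. Enclosing a maximum by bisection

We need $S(B,u)$ for the barriers
$$
B_{r,\lambda'}=\chi_r\,b_\lambda+(1-\chi_r)\,b_{\lambda'},\qquad \lambda'\in[1,2], \tag{9}
$$
which include $b_\lambda$ itself. Take the smallest $\rho\ge0$ with $2^\rho\ge u$. On $[0,2^\rho]$, a power $s^\alpha$ with $\alpha>H$ has $H$-Hölder constant at most $\max(1,\alpha)2^{\rho(\alpha-H)}$. That of $\chi_r$ is at most $2^{(2-r)H}$. This gives an explicit $D$ with
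$$
|B(s)-B(s')|\le D|s-s'|^H,\qquad D=\mathcal O\big((1+2^{-rH})\,2^{\rho\alpha_d}\big). \tag{10}
$$
Any point of a bridge of level $\ell$ is reached from its left endpoint by crossing at most one bridge of each higher level. Summing the bounds (5), we see that under $\mathcal H_K$ the function $X-B$ differs on the bridge from its value at the left endpoint by at most
$$
w_\ell=\left[\frac{3(K+\rho+\ell+1)}{(1-2^{-H})^2}+D\right]2^{(\rho-\ell)H}. \tag{11}
$$
This is the width of the critical strip.

```
ALGORITHM 2: Enclosing S(B,u) at precision p
active ← {0}
for ℓ = 0, 1, 2, ...
    S_ℓ ← largest value of X_s − B(s) over the active s
    if w_ℓ ≤ 2^(−p), return [S_ℓ, S_ℓ + w_ℓ]
    keep the active s with X_s − B(s) ≥ S_ℓ − w_ℓ
    for each kept s, also activate s + 2^(ρ−ℓ−1) if it is < u
```

Under $\mathcal H_K$, the left endpoint of a bridge containing the maximizer is never discarded. Hence $S_\ell\le S(B,u)\le S_\ell+w_\ell$. Moreover, the value at every kept point is within $2w_\ell$ of $S(B,u)$.

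#### 2. Locating the first passage

Algorithm 2 decides whether $\tau\le t$. Starting from $t=1$, we double or halve $t$ until the octave $I_0=(2^r,2^{r+1}]$ containing $\tau$ is found. Further halving gives, on request, the dyadic subinterval $I_n\ni\tau$ of length $2^{r-n}$.

If $f=0$ or $\mu_d>0$, then $\tau$ is almost surely finite. If $\mu_d<0$, it may be infinite. In that case $b_\lambda(s)$ grows like $s^{\alpha_d}$, while the bound leading to Eq. (11), taken at $\ell=0$, gives $|X_s|\le{\rm const}\cdot Ks^{(H+\alpha_d)/2}$ for $s\ge1$. Under $\mathcal H_K$ there is thus no crossing after an explicit time $T_K={\rm const}\cdot K^{2/(\alpha_d-H)}$. If the doubling passes $T_K$ without finding a crossing, the candidate is $\infty$.

#### 3. Replacing the first-passage time by a known number

For $n=0,1,\dots$, use $U_n$ to propose a uniform point $t_n$ of $I_n$. Set $\lambda_n=\lambda t_n/\tau$. The proposal is accepted if $\lambda'=\lambda_n$ passes, in this order, the three tests
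$$
1\le\lambda'\le2, \tag{12a}
$$
$$
|\eta_r+a_r(\lambda')-a_r(\lambda)|^2<|\eta_r|^2+2E, \tag{12b}
$$
$$
S(B_{r,\lambda'},2^{r-1})<0. \tag{12c}
$$
The tests have a simple meaning. Changing $\lambda$ to $\lambda'$ moves the barrier. Shifting $\eta_r$ by $a_r(\lambda')-a_r(\lambda)$ moves the path by the same amount on $[2^{r-1},2^{r+1}]$. Then $\sigma$ stays fixed and $\tau$ becomes $t_n$. Test (12b) accounts for the Gaussian weight of the shift, and test (12c) excludes an earlier crossing.

The number $t_n$ is known exactly, whereas $\lambda_n$ is not. At precision $p$, the interval $I_p$ encloses $\lambda_n$ to within $2^{2-p}$. Both $a_r(\lambda')$ and $B_{r,\lambda'}$ are Lipschitz in $\lambda'$, with explicit constants. In (12b) and (12c) we therefore replace $\lambda_n$ by a nearby multiple of $2^{-p}$ in $[1,2]$, and widen the enclosure accordingly.

#### 4. Checking the conditional mean

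The audit requires that
$$
|\bar\Delta_J|\le K+q\quad\text{for all $q$ and all bridges $J$ of rank }q. \tag{13}
$$
The Cauchy-Schwarz inequality gives $|\bar\Delta_J|\le R$, so only ranks $q<R$ matter. These still contain too many bridges to inspect one by one. Instead, for each pair $(\rho,\ell)$ with $\rho+\ell<R$, we consider the explicit function
$$
F(s)=\frac{\bar X_{s+\delta}-\bar X_s}{\sqrt2\,\delta^H},\qquad 0\le s\le2^\rho .
$$
Appendix D shows how to compute quickly a number $\hat F$ with
$$
\max|F|\le\hat F\le2\max|F|+1. \tag{14}
$$
The check is passed if $\hat F\le K+\rho+\ell$ for all these pairs. This implies (13).

#### 5. Auditing the hypothesis

Set $p_q=e^{-(K+q)^2/2}$. The audit reports "no violation" unless it completes all of the following stages.

1. Draw $q\ge0$ with probability $2^{-q-1}$. Continue with probability $2^{q+1}N_qp_q$, which is below 1 for $K\ge2$. Choose a bridge $J$ of rank $q$ uniformly. Each bridge is thus selected with probability $p_q$.
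2. Draw a standard normal $z$, conditioned to lie in the two symmetric tails of total mass $p_q$. Set $\Delta_J=\bar\Delta_J+v_Jz$, where $v_J\le1$ is the conditional standard deviation of $\Delta_J$. Continue if $J$ is violated.
3. Given the record and $\Delta_J$, draw $X$ at the endpoints of all bridges of rank at most $q$. Continue if no bridge of rank below $q$ is violated.
4. Let $k$ be the number of violated bridges of rank $q$. With probability $1/k$, report a violation and add the new values to the record.

If no violation is reported, the trial values are discarded.

### D. General drifts

The form (2) is needed for the move of Sec. II C 3 and for the infinite horizon. Suppose only that $f$ can be evaluated on $[0,1]$, vanishes at 0, and has a known $H$-Hölder constant $D$. Set $\lambda=1$ and omit the amplitudes. Let each pass decide whether $\tau\le1$, and if so halve $(0,1]$ a total of $L$ times. We call this the *finite-resolution variant*. It has $N_{\rm eff}=2^L$.

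## III. Results and Analysis

**Theorem 1.** *Let $0<H<1$ and $m>0$, and let $f$ be of the form (2). Algorithm 1 stops almost surely, and its output has exactly the law of $\tau$. There are constants $c,c'>0$ such that its total number of operations $\mathcal C$ satisfies*
$$
P(\mathcal C>z)\le c'\,e^{-c(\ln z)^2},\qquad z\ge1. \tag{15}
$$
*In particular, all moments of the running time and of the memory are finite.*

For $f=0$, self-similarity gives $P(\tau\le t)=P(t^H\max_{[0,1]}X\ge m)$. If $\hat\tau$ is the output, then $m\hat\tau^{-H}$ is therefore an exact sample of $\max_{[0,1]}X$.

**Theorem 2.** *For the drifts of Sec. II D and $L\geq 2$, the finite-resolution variant returns the dyadic interval of length $2^{-L}$ containing $\tau$, or the answer $\tau>1$, with exactly the correct probabilities. Its mean cost is at most ${\rm poly}(\ln N_{\rm eff})$.*

### A. Absence of vertical errors

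We compare the algorithm with a *reference run*, similar to the phone-book test of Ref. [6]. In this run $(X,\eta)$ is drawn in advance, and requested values are looked up. The audit is replaced by a scan through the ranks $q=0,1,\dots$. The scan looks up all endpoints and stops after the first rank containing a violation. If $\mathcal H_K$ holds, the scan never ends, and the current candidate is defined to be the output.

Each look-up is chosen as a function of earlier values and of $(\lambda,E,U_0,U_1,\dots)$. By induction, the law of $(X,\eta)$ given the history is the Gaussian law conditioned on the record. Also, the new values, standardized by their conditional means and variances, are independent standard normal variables $z_1,z_2,\dots$, and $R^2=\sum_{k\le M}z_k^2$.

We claim that, given (13), the audit and the scan have outcomes with the same law. A violation of $J$ requires $|z|>K+q$. This event has probability at most $p_q$, so it lies within the tails sampled in stage 2. The factor $p_q$ from stage 1 cancels the normalization of these tails.

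Let $y'$ be a set of endpoint values whose first violations occur at rank $q$, and let there be $k$ of them. The audit reports $(q,y')$ with probability
$$
\sum_{J\text{ of rank }q}\mathbf 1\{J\text{ is violated by }y'\}\,\frac1k\,P(dy'\,|\,y)=P(dy'\,|\,y). \tag{16}
$$
The scan does so with the same probability. In both cases the remaining probability belongs to the outcome "no violation". This proves the claim.

The histories of the algorithm and of the reference run therefore have the same law. The reference run gives an output only if $\mathcal H_K$ is true, and then all decisions of the last pass are correct. Its output is thus the variable $\hat\tau$ defined as the first $t_n$ satisfying (12), with $\hat\tau=\infty$ if $\tau=\infty$. This variable does not depend on $K$, so stopping at a random pass causes no bias.

### B. Absence of horizontal errors

We now show that $\hat\tau$ and $\tau$ have the same law. They always lie in the same octave, so we may fix $r$ and $I_0=(2^r,2^{r+1}]$. Define
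$$
Y=X-\eta_r\cdot e_r,\qquad \zeta=\eta_r-a_r(\lambda),\qquad V=\tfrac12|\eta_r|^2+E. \tag{17}
$$
By Eq. (7), $Y$ is uncorrelated with $\eta_r$. Hence it is independent of $(\lambda,\eta_r,E)$. The map $(\lambda,\eta_r,E)\mapsto(\lambda,\zeta,V)$ has Jacobian 1, so the new variables have a density proportional to
$$
e^{-V}\,\mathbf 1\{1\le\lambda\le2\}\,\mathbf 1\{|\zeta+a_r(\lambda)|^2<2V\}. \tag{18}
$$
Given $\Theta=(Y,\zeta,V)$, the variable $\lambda$ is thus uniform on the set allowed by the two indicators.

By Eq. (8),
$$
X-b_\lambda=Y+\zeta\cdot e_r-(1-\chi_r)\,b_\lambda. \tag{19}
$$
The last term vanishes on $[2^{r-1},2^{r+1}]$, and this interval contains $\sigma$ whenever $\tau\in I_0$. Let $\sigma_*$ be the first $s\ge2^{r-1}$ with $Y_s+\zeta\cdot e_r(s)\ge0$. It depends on $\Theta$ only. We have $\tau\in I_0$ if and only if $\lambda\sigma_*\in I_0$ and the function (19) is negative on $[0,2^{r-1}]$. In that case $\tau=\lambda\sigma_*$.

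Consequently, given $\Theta$ and $\tau\in I_0$, the time $\tau$ is uniform on a set $\mathcal A$ determined by $\Theta$. This set consists of those $t\in I_0$ for which $\lambda'=t/\sigma_*$ satisfies
$$
1\le\lambda'\le2,\qquad|\zeta+a_r(\lambda')|^2<2V,\qquad\max_{[0,2^{r-1}]}\big[Y+\zeta\cdot e_r-(1-\chi_r)b_{\lambda'}\big]<0 .
$$
On inserting (17), these conditions become the three tests (12).

Let $I_n(t)$ be the dyadic subinterval of $I_0$ of length $2^{r-n}$ containing $t$. Given $\Theta$ and $\tau=t$, the first accepted proposal has on $\mathcal A$ the density
$$
Q(t,t')=\sum_{n\ge0}\frac{\mathbf 1\{t'\in I_n(t)\}}{2^{r-n}}\prod_{k<n}\left(1-\frac{|\mathcal A\cap I_k(t)|}{2^{r-k}}\right). \tag{20}
$$
If $t'\in I_n(t)$, then $I_k(t')=I_k(t)$ for all $k\le n$. Hence $Q$ is symmetric. By Lebesgue's density theorem, $|\mathcal A\cap I_k(t)|/2^{r-k}\to1$ for almost every $t\in\mathcal A$. Some proposal is therefore accepted, that is, $\int_{\mathcal A}Q(t,t')\,dt'=1$.

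By symmetry $\int_{\mathcal A}Q(t,t')\,dt=1$ for almost every $t'$, so $\hat\tau$ is again uniform on $\mathcal A$. Averaging over $\Theta$ and summing over $r$ shows that $\hat\tau$ has the law of $\tau$.

### C. Number of bisections

The points kept by Algorithm 2 are close to the maximum over the full grid of their level. Such points are rare, whatever the barrier. Take $\delta>0$, $h\ge1$, $\xi\ge1$, and arbitrary real numbers $g_0,\dots,g_{n-1}$. Let $\mathcal N$ count the indices $k$ for which $X_{k\delta}+g_k$ is within $h\delta^H$ of the largest of these $n$ values. Appendix B proves that
$$
P\Big(\mathcal N>{\rm const}\cdot\xi\,(h\sqrt\xi)^{1/H}\Big)\le2n\,e^{-\xi}, \tag{21}
$$
with a constant depending only on $H$. Thus $\mathcal N$ grows at most like a power of $\ln n$.

A pass also needs high precision only rarely, since near-ties in its decisions are unlikely. Appendix C combines the two facts into the following statement.

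**Step bound.** *Fix $A>0$, let $x$ be large, and let $2\le K\le Ax$. Outside an event of probability $\mathcal O(e^{-x})$, if $\mathcal H_K$ holds, then a pass of the reference run with parameter $K$ needs at most ${\rm poly}(x)$ steps.*

### D. Computing time and memory

Define
$$
W=\sup_{\rho,\ell\ge0}\ \max_{0\le s\le2^\rho}\frac{|X_{s+\delta}-X_s|}{\sqrt2\,\delta^H\sqrt{1+\rho+\ell}},\qquad\delta=2^{\rho-\ell}. \tag{22}
$$
By Fernique's theorem, the maximum of a continuous Gaussian process on a compact interval has a Gaussian tail. Split the range of $s$ into bridges, and use self-similarity and stationarity of the increments. This gives
$$
P(W>z)\le\sum_qN_q\,\mathcal O\big(e^{-{\rm const}\cdot(1+q)z^2}\big).
$$
Hence $\langle e^{c_0W^2}\rangle<\infty$ for some $c_0>0$.

Along the look-ups of the reference run, $\bar W$ is a martingale. Apply Doob's inequality to $e^{c_0\bar W^2}$. With probability $1-\mathcal O(e^{-x})$, both $W^2$ and all values of $\bar W^2$ are at most $x/c_0$.

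Let $j$ be the first pass with $K\ge x/c_0+2$, so that $j=\mathcal O(\sqrt x)$. On the event just described $\mathcal H_K$ holds, since $W\sqrt{1+q}\le K+q$. The check is passed too, because Eq. (14) gives
$$
\hat F\le2\bar W\sqrt{1+q}+1\le\bar W^2+q+2\le K+q.
$$
For large $x$ the budget $2^j$ exceeds the step bound. With probability $1-\mathcal O(e^{-x})$, the run thus stops at pass $j$ or earlier.

With probability $1-\mathcal O(e^{-x})$ we also have $z_k^2\le2(x+k)$ for all $k$, and so $R^2\le2M(x+M)$. Both conclusions concern only the history, so they hold for the actual algorithm.

The probability that any audit selects a bridge of rank above $2\sqrt x$ is at most
$$
\sum_{K\ge2}\ \sum_{q>2\sqrt x}N_qp_q=\mathcal O(e^{-x}).
$$
Outside another event of this probability, the geometric draws in stage 1 cost $\mathcal O(x)$ each.

Off all these exceptional events there is a bound $\Lambda=e^{\mathcal O(\sqrt x)}$ with the following properties:

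- at most $\Lambda$ values are drawn, trial values included, and $R\le\Lambda$;
- all stored times are multiples of $2^{-\Lambda}$ in $[0,2^\Lambda]$;
- all stored amplitudes have $|r|\le\Lambda$.

The last two hold because reaching level $\ell$ or octave $r$ in a pass takes at least $\ell$ or $|r|$ steps. Drawing the values costs $\mathcal O(\Lambda^3)$. The checks cost ${\rm poly}(\Lambda)$ by Appendix D. Therefore
$$
P\big(\mathcal C>e^{\mathcal O(\sqrt x)}\big)=\mathcal O(e^{-x}),
$$
which is Eq. (15). Memory is bounded by a multiple of the number of operations. This completes the proof of Theorem 1.

For Theorem 2, exactness follows from Sec. III A. The step bound becomes ${\rm poly}(x+L+K)$, see the end of Appendix C. The argument above then applies with $j=\mathcal O(\sqrt x+\ln L)$. It gives $\mathcal C\le{\rm poly}(L)\,e^{\mathcal O(\sqrt x)}$ with probability $1-\mathcal O(e^{-x})$. Integrating over $x$ bounds the mean.

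### E. Discussion

These results are mathematical. The algorithm has not been implemented, and we make no claim about CPU times. The strip (11) was chosen to keep the proofs short, and our bounds deteriorate quickly as $H\to0$. At moderate resolution ABSec may well be faster.

Rounding errors lie outside our model of computation. The finest level visited, however, is now a random variable whose law does not depend on the number of digits wanted in the output.

For drifts outside the class (2) we obtain only Theorem 2. We have not determined the exponent in its bound, and do not claim that it equals the value 3 observed in Ref. [6].

## IV. Summary

The first-passage time of fractional Brownian motion can be sampled with no discretization error and no failure probability. This holds for every $H\in(0,1)$, with or without linear and fractional drift. Adaptive bisection supplies finitely many digits of the first-passage time. A joint change of time scale and path replaces this time by a known number with the same law, and an audit certifies all decisions taken on the way. The empirical cost $\mathcal O((\ln N_{\rm eff})^3)$ of an approximate sample is thereby replaced by a proven finite mean cost for an exact one.

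## Appendix A: Construction of the amplitudes

The spectral representation of fBm states that, with $\gamma_H=\Gamma(2H+1)\sin(\pi H)/\pi$,
$$
{\rm Var}\sum_ku_kX_{s_k}=\gamma_H\int_{\mathbb R}\Big|\sum_ku_k(e^{i\omega s_k}-1)\Big|^2\frac{d\omega}{|\omega|^{1+2H}}. \tag{A1}
$$
For $s_k=k\delta$ with $k\ge1$, restrict the integral to $|\omega|\le\pi/\delta$ and use Parseval's identity. This gives
$$
{\rm Var}\sum_{k\ge1}u_kX_{k\delta}\ge2\gamma_H(\delta/\pi)^{2H}\sum_ku_k^2. \tag{A2}
$$

Let $g$ be continuous and piecewise smooth, with compact support in $(0,\infty)$. Since $g(0)=0$, we have $g(s)=\frac1{2\pi}\int\hat g(\omega)(e^{i\omega s}-1)\,d\omega$. The Cauchy-Schwarz inequality yields
$$
\Big|\sum_ku_kg(s_k)\Big|^2\le\|g\|^2\,{\rm Var}\sum_ku_kX_{s_k},\qquad\|g\|^2:=\int\frac{|\hat g(\omega)|^2|\omega|^{1+2H}}{4\pi^2\gamma_H}\,d\omega. \tag{A3}
$$
For $g=\chi(s)s^{\alpha_i}$, both $\int|g|$ and the total variation of $g'$ are at most $G_i=10(1+\alpha_i)^24^{\alpha_i}$. Hence $|\hat g|\le G_i\min(1,\omega^{-2})$, and
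$$
\|g\|\le\nu_i:=\frac{G_i}{\pi\sqrt{2\gamma_H(1-H^2)}} .
$$
By scaling, $\|\chi_rs^{\alpha_i}\|\le2^{r(\alpha_i-H)}\nu_i$. We choose
$$
\kappa_{r,i}=\frac{2^{-r(\alpha_i-H)}}{4\sqrt{d+1}\,(1+|r|)\,\nu_i}. \tag{A4}
$$
Then $\sum_{r,i}\|e_{r,i}\|^2\le\frac1{16}(\frac{\pi^2}3-1)<\frac14$.

Let $Z_1$ be a finite linear combination of values of $X$, and $Z_2$ one of amplitudes. By (A3), the covariance prescribed by Eq. (7) obeys $|\langle Z_1Z_2\rangle|\le\frac12\sqrt{\langle Z_1^2\rangle\langle Z_2^2\rangle}$. Therefore
$$
\langle(Z_1+Z_2)^2\rangle\ge\tfrac12\langle Z_1^2\rangle+\tfrac12\langle Z_2^2\rangle. \tag{A5}
$$
The prescribed correlations are thus positive definite, and the joint Gaussian law exists. By (A2) and (A5), if all stored times are multiples of $\delta\le1$, the eigenvalues of $\Sigma$ are at least ${\rm const}\cdot\delta^{2H}$.

## Appendix B: Derivation of the number of near-maximal points

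We prove Eq. (21). The use of the hazard rate follows anti-concentration bounds for Gaussian maxima, see e.g. Ref. [15].

By scaling, take $\delta=1$. Split the indices into residue classes modulo an integer $b$, chosen below. A value within $h$ of the overall maximum is also within $h$ of the maximum of its class. The number of such values in a class depends only on differences of $X$. By stationarity of the increments, we may replace the values of $X$ in the class by $X_b,X_{2b},\dots$.

By (A2), this vector has the law of a Gaussian vector plus independent noise $vz_k$. Here the $z_k$ are independent and standard normal, and $v^2=2\gamma_H(b/\pi)^{2H}$. We condition on the first vector, which makes the values independent.

Set $z_*=\sqrt{2\xi}$. The normal hazard rate obeys $\Phi'(z)/[1-\Phi(z)]\le1+\max(z,0)$. For any real $a$ it follows that
$$
P\big(z\le a+h/v,\ z\le z_*\ \big|\ z>a\big)\le(1+z_*)\,h/v. \tag{B1}
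$$
Choose the smallest $b$ for which the right-hand side is at most $1/e$. Then $b=\mathcal O((h\sqrt\xi)^{1/H})$.

Let $k=\lceil\xi\rceil$, and consider a class with more than $k$ elements. Condition on which $k$ values are the largest, and on all the other values. The top $k$ values are then independent, each conditioned to exceed the $(k+1)$-th. If more than $k$ values are within $h$ of the maximum, each of the top $k$ exceeds the $(k+1)$-th by at most $h$. By (B1), the probability that this happens with all noise variables below $z_*$ is at most $e^{-k}$.

Each noise variable exceeds $z_*$ with probability at most $e^{-\xi}$. There are $n$ indices and at most $n$ nonempty classes. Hence $P(\mathcal N>kb)\le2ne^{-\xi}$, which is Eq. (21).

## Appendix C: Derivation of the step bound

Each of the five parts below discards events of total probability $\mathcal O(e^{-x})$. Estimates for a fixed barrier are applied conditionally on $\lambda$, which is independent of $X$.

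*1. Range of times.* Let $s_0={\rm const}\cdot x^{-1/(2H)}$, with a small constant. For large $x$, all barriers (9) exceed $m/4$ on $[0,s_0]$. By scaling and Fernique's theorem, we may restrict to the event $\mathcal G$ that $X\le m/8$ there. Then $\tau>s_0$. For the upper end there are three cases.

- If $f=0$, Molchan's theorem [2] states that $P(\tau>t)=t^{H-1+o(1)}$. We may assume $\tau\le e^{\mathcal O(x)}$.
- If $\mu_d>0$, then $P(\tau>t)\le P(X_t<m-f(t))\le\exp(-{\rm const}\cdot t^{2(\alpha_d-H)})$ for large $t$. We may assume $\tau\le{\rm poly}(x)$.
- If $\mu_d<0$, the doubling stops by time $\max(1,2T_K)\le{\rm poly}(x)$.

In all cases the octaves visited lie in a deterministic set $\mathcal R$, on which $|r|$, $2^{-r}$ and $2^{r\alpha_d}$ are at most ${\rm poly}(x)$. (For $f=0$, recall that $\alpha_d=0$.) Hence $\rho,D\le{\rm poly}(x)$. We may also assume $|\eta_r|\le{\rm poly}(x)$ on $\mathcal R$. The functions of $\lambda'$ in (12b) and (12c) then have Lipschitz constants at most $e^{{\rm poly}(x)}$.

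*2. Near-ties in locating $\tau$.* Fix a barrier $B$ and $u\geq s_0$. Write
$$
X_s=\tilde X_s+X_u\,\frac{C(s,u)}{2u^{2H}},
$$
with $\tilde X$ independent of $X_u$. For $s\le u$ we have $C(s,u)\ge s^{2H}$. The maximum of $X-B$ over $[s_0,u]$ therefore increases with $X_u$ at a rate of at least $\frac12(s_0/u)^{2H}$. The density of $X_u$ is at most $1/(2\sqrt\pi u^H)$. On $\mathcal G$ we have $X-B\le-m/8$ on $[0,s_0]$. For $\varepsilon<m/8$, and $u$ in the range of part 1, this gives
$$
P\big(|S(B,u)|\le\varepsilon,\ \mathcal G\big)\le2\varepsilon\,u^Hs_0^{-2H}\le\varepsilon\,e^{{\rm poly}(x)}. \tag{C1}
$$
For $u<s_0$ the left-hand side vanishes.

The times $t$ that can be tested in finding $I_p$ belong to a deterministic set of size $2^p\,{\rm poly}(x)$. By a union bound we may assume, for all $p\ge0$ and all these $t$, that
$$
|S(b_\lambda,t/\lambda)|\ge4^{-p}e^{-{\rm poly}(x)}. \tag{C2}
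$$

*3. Number of proposals.* Suppose $\tau<\infty$. We may assume that $E$, $\lambda-1$ and $2-\lambda$ all exceed $e^{-x}$. Since $\tau>2^r$, Eq. (C2) gives
$$
S(b_\lambda,2^{r-1})\le S(b_\lambda,2^r/\lambda)\le-e^{-{\rm poly}(x)} .
$$
Thus $\lambda'=\lambda$ passes all three tests with a margin of $e^{-{\rm poly}(x)}$. As $|\lambda_n-\lambda|\le2^{1-n}$, a proposal is accepted at some $n\le n_*={\rm poly}(x)$.

*4. Near-ties in the tests.* Regard $\lambda_n$ as defined for all $n$, whether or not it is used. Given $(X,\eta,\lambda)$, it is uniform on an interval of length $2^{r-n}/\sigma\ge2^{-n-1}$. We bound the probability that a test is within $\varepsilon$ of a tie.

- For (12a) it is at most $2^{n+3}\varepsilon$.
- For (12b) it is at most $\varepsilon$, since $E$ is independent of all other quantities in that test.
- For (12c), on the events of part 1, Eq. (C1) bounds it by
$$
2^{n+1}\sum_{r\in\mathcal R}\int_1^2P\big(|S(B_{r,\lambda'},2^{r-1})|\le\varepsilon,\ \mathcal G\big)\,d\lambda'\le2^n\varepsilon\,e^{{\rm poly}(x)} .
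$$

Summing over $n\le n_*$, we may assume that all margins exceed $e^{-{\rm poly}(x)}$. Every test is then decided at a precision $p\le{\rm poly}(x)$. By (C2), the intervals $I_p$ needed for this are also found at precision ${\rm poly}(x)$. Algorithm 2 is thus called at most ${\rm poly}(x)$ times, and by Eq. (11) it only reaches levels $\ell\le{\rm poly}(x)$.

*5. Points per level.* Given $\lambda$, the triples $(B,u,\ell)$ that can now occur belong to a fixed list of size $e^{{\rm poly}(x)}$. Here we use that $\lambda_n$ was rounded to a multiple of $2^{-p}$. Each of the corresponding grids has at most $e^{{\rm poly}(x)}$ points.

Apply Eq. (21) to each triple, with $g_k=-B(k\delta)$, $h=2w_\ell/\delta^H\le{\rm poly}(x)$, and a sufficiently large $\xi={\rm poly}(x)$. By a union bound, every level of every call keeps at most ${\rm poly}(x)$ points. This proves the step bound.

In the finite-resolution variant there is a single barrier, $\rho=0$, and at most $2^L$ times can be tested. Only the event $\mathcal G$ and parts 2 and 5 are needed, with $p\le L$. They give ${\rm poly}(x+L+K)$ steps.

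## Appendix D: How to bound the conditional mean

The function $\bar X$ is a linear combination of the functions $C(\cdot,s_k)$ and $e_{r,i}$ belonging to the record. Its coefficient vector is $\Sigma^{-1}y$. Cut $[0,2^\rho]$ at the stored times, at the kinks of the $\chi_r$ involved, and at the translates of all these points by $-\delta$. On each of the $\mathcal O(M)$ pieces $[u,v]$,
$$
F(s)=\sum_kA_k|s-x_k|^{\theta_k},\qquad x_k\notin(u,v). \tag{D1}
$$
The sum has $\mathcal O(M)$ terms, with exponents in the fixed finite set $\{0,2H,\alpha_i,\alpha_i+1\}$.

Compute a bound $Z\ge2$ on $\sum_k|A_k|$, on $v$, and on all $|x_k|$. The norm of $\Sigma^{-1}y$ is at most $R$ divided by the square root of the smallest eigenvalue of $\Sigma$. By Appendix A we may therefore take $\ln Z=\mathcal O(\Lambda)$ in the situation of Sec. III D.

Each term of (D1) is Hölder continuous with an explicit constant. Hence $F$ varies by at most $\frac13$ on two end intervals of $[u,v]$, of length $Z^{-\rm const}$. There we evaluate $F$ only at $u$ and $v$. We cover the rest by $\mathcal O(\ln Z)$ geometrically growing intervals $[s_c-w,s_c+w]$, with each centre $s_c$ at a distance of at least $4w$ from $u$ and $v$.

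On the complex disc $|s-s_c|\le2w$, the function $F$ is analytic and bounded by $Z^{\rm const}$. By Cauchy's estimate, its Taylor polynomial $T$ of some explicit degree $n=\mathcal O(\ln Z)$ is within $\frac13$ of $F$ on $[s_c-w,s_c+w]$.

Markov's inequality for polynomials states that $\max|T'|\le(n^2/w)\max|T|$ on this interval. On a mesh of spacing $w/n^2$, it follows that $\max|T|\le2\max_{\rm mesh}|T|$. Therefore
$$
\max|F|\le2\max_{\rm mesh}|F|+1 .
$$
The polynomial itself never has to be computed. We define $\hat F$ as 1 plus twice the largest value of $|F|$ over all mesh points and endpoints. It satisfies Eq. (14), and costs $\mathcal O(M^2\ln^3Z)$ operations. At most $(R+1)^2$ pairs $(\rho,\ell)$ are examined, so the whole check costs ${\rm poly}(\Lambda)$.
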